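\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Isometries and stable isomorphism of masa bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that two non-degenerate $w^*$-closed masa bimodules are isometric as Banach spaces if and only if they become unitarily equivalent after a direct summand of one of them is transposed. Every surjective linear isometry between such spaces is the direct sum of a complete isometry and a complete anti-isometry. We assume no $w^*$-continuity, separability, reflexivity or synthesis. We also describe the multipliers and the hermitian operators of these spaces. It follows that stable isomorphism, $\Delta$-equivalence and TRO-equivalence coincide for $w^*$-closed masa bimodules, and that the norm of such a bimodule determines whether it is a reflexive space of operators.
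\end{abstract}

\maketitle

\section{Introduction}

R. V. Kadison \cite{kad} extended the Banach--Stone theorem to unital $C^*$-algebras by showing that a surjective linear isometry is a Jordan isomorphism multiplied by a unitary. The isometries of nest algebras were found by Moore and Trent \cite{mt} and by Arazy and Solel \cite{as}, who also obtained a version of Kadison's theorem for unital operator algebras. Solel then showed that an isometry between CSL algebras is, up to a unitary, the sum of an isomorphism and an anti-isomorphism \cite{sol1}, and he proved a corresponding result for Hilbert $C^*$-modules \cite{sol2}. In all these cases the space carries a binary or a ternary product, and the isometry is analysed through its effect on that product.

The natural setting for Arveson's theory of CSL algebras and operator synthesis \cite{arv}, \cite{st} is the larger class of $w^*$-closed bimodules over maximal abelian selfadjoint algebras (masas). In finite dimensions these are the spaces of matrices with a prescribed pattern of zeros. In general such a space has no product, it may contain no non-zero compact operator, and it need not be determined by its support.

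The question of how much of a masa bimodule is determined by its abstract structure also arises in Morita theory. Building on \cite{ep}, Eleftherakis, Paulsen and Todorov \cite{ept} proved that dual operator spaces are stably isomorphic exactly when they are $\Delta$-equivalent, that is, when they have \emph{some} normal completely isometric representations with TRO-equivalent images. For concrete spaces one would like the given representations to serve. Eleftherakis \cite{ele} proved that they do for CSL algebras, and in \cite{ept} this was extended to the bimodules generated by a CSL algebra and a suitable ternary ring of operators (TRO). The multiplier algebras of those bimodules, and of the bimodules linking two similar nests, were computed in the same paper. Complete isometries between weak* Morita equivalence bimodules were described by Blecher and Kraus \cite{bk}.

Here we treat arbitrary $w^*$-closed masa bimodules. We show that the norm alone determines such a space up to unitary equivalence and the transposition of a direct summand (Theorem \ref{main}). We also show that all its multipliers are spatial, and that $\Delta$-equivalence always implies TRO-equivalence. These results occupy Section \ref{s2}. Section \ref{s3} contains applications to operator synthesis and to ergodic transformations, and examples which mark the limits of the theorems.

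Our substitute for a product is Lemma \ref{four}. It says that, after multiplication by $L^2$-weights, every element of the bimodule is a combination of four elements which almost attain their norms at those weights. It is modelled on the theorem of Moore \cite{moore} and Sinclair \cite{sin} that the states of a unital Banach algebra span its dual. We then follow Lumer's method \cite{lum} of studying isometries through hermitian operators. The last step is a version, for Stone spaces, of Whitney's reconstruction of a graph from its line graph \cite{wh}.

All spaces are complex, and Hilbert spaces have arbitrary dimension. We write $Ball(X)$ for the closed unit ball of $X$, $pr(A)$ for the set of projections of an algebra $A$, and $p^\perp=I-p$. Left and right multiplications are denoted by $L_a(x)=ax$ and $R_b(x)=xb$. The algebras $M_l(X)$ and $M_r(X)$ are the multiplier algebras of an operator space $X$, and $A_l(X)$ and $A_r(X)$ are their diagonals. Background on operator spaces can be found in \cite{bm} and \cite{paul}, and on numerical ranges in \cite{bd}.

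\section{Isometric masa bimodules.}\label{s2}

A \textbf{masa bimodule} is a subspace $X\subseteq B(H_1,H_2)$ such that $D_2XD_1\subseteq X$ for some masas $D_i\subseteq B(H_i)$. Its \textbf{left support} and \textbf{right support} are the projections onto the closed spans of $XH_1$ and $X^*H_2$. They belong to $D_2$ and $D_1$, respectively. We call $X$ \textbf{non-degenerate} if both supports are identity operators, which can always be arranged by compressing $X$ to its supports.

Two spaces $X$ and $Y$ are \textbf{unitarily equivalent} if $Y=uXv^*$ for some unitaries $u$ and $v$. The \textbf{transpose} of $x\in B(H_1,H_2)$ is the operator $x^t:\overline{H_2}\to\overline{H_1}$ given by $x^t\overline{\eta}=\overline{x^*\eta}$. The map $x\mapsto x^t$ is a linear isometry, and $X^t$ is a masa bimodule whenever $X$ is one. A \textbf{complete anti-isometry} is a map whose composition with transposition is a complete isometry.

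Let $X$ be a non-degenerate masa bimodule, and let $p$ and $q$ be projections with $px=xq$ for all $x\in X$. If $aX\subseteq X$ then $pax=axq=apx$, so $p$ commutes with $a$. In particular $p\in D_2$, and similarly $q\in D_1$. In this case we write $X=X_0\oplus X_1$, where the \textbf{direct summands} $X_0=pXq$ and $X_1=p^\perp Xq^\perp$ act between the ranges of the corresponding projections. Either summand may be zero.

We recall the following notions from \cite{ept}. For a cardinal $J$, let $M_J(X)$ be the space of bounded $J\times J$ matrices with entries in $X$.

\begin{definition}
Let $X$ and $Y$ be $w^*$-closed spaces of operators.

(i) They are \textbf{TRO-equivalent} if there are TRO's $M_1$ and $M_2$ such that $X$ is the $w^*$-closed span of $M_2YM_1^*$ and $Y$ is the $w^*$-closed span of $M_2^*XM_1$.

(ii) They are \textbf{$\Delta$-equivalent} if they have $w^*$-continuous completely isometric representations with TRO-equivalent images.

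(iii) They are \textbf{stably isomorphic} if, for some cardinal $J$, there is a $w^*$-continuous complete isometry of $M_J(X)$ onto $M_J(Y)$.
\end{definition}

\begin{theorem}[{\cite[Proposition 2.3 and Theorem 2.5]{ept}}]\label{known}
TRO-equivalence is an equivalence relation. For dual operator spaces, $\Delta$-equivalence coincides with stable isomorphism.
\end{theorem}

Our aim in this section is to prove the following.

\begin{theorem}\label{main}
Let $X$ and $Y$ be non-degenerate $w^*$-closed masa bimodules and let $\phi:X\to Y$ be a surjective linear isometry. Then there are decompositions $X=X_0\oplus X_1$ and $Y=Y_0\oplus Y_1$ with $\phi(X_i)=Y_i$, and unitaries $u$ and $v$, such that
$$Y_0\oplus Y_1^t=uXv^*$$
and
$$\phi(x_0)\oplus\phi(x_1)^t=u\,m(x_0\oplus x_1)\,v^*,\qquad x_0\in X_0,\ x_1\in X_1.$$
Here $m$ is a complete isometry of $X$ onto itself which is a bimodule map over a suitable pair of masas. In particular, $\phi$ is a complete isometry on $X_0$ and a complete anti-isometry on $X_1$.

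If $\phi$ is $2$-isometric, then we may take $X_1=Y_1=0$.
\end{theorem}

We fix masas $D_i\subseteq B(H_i)$, and until further notice ``bimodule'' means a $D_2$--$D_1$-bimodule contained in $B(H_1,H_2)$. We identify $H_i$ with an $L^2$-space and $D_i$ with the corresponding $L^\infty$-space. If $(\xi_j)$ is a square summable sequence in $H_i$ and $\xi=(\sum_j|\xi_j|^2)^{1/2}$, then
$$\xi_j=e_j\xi,\qquad \sum_j|e_j|^2\leq I,$$
where the functions $e_j\in D_i$ vanish wherever $\xi$ does. We call this the \textbf{factorisation} of $(\xi_j)$. Note also that if $\sum|d_j|^2\leq I$, $\sum|e_j|^2\leq I$ and the $x_j$ are contractions, then $\sum d_j^*x_je_j$ converges in the $w^*$-topology to a contraction.

The first lemma collects standard facts on module maps. The argument for (i) is that of Smith \cite{smith}.

\begin{lemma}\label{module}
Let $X$ be a bimodule and $F:X\to B(H_1,H_2)$ a bounded right $D_1$-module map.

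(i) For every row over $X$ we have
$$\|(F(x_1),\dots,F(x_n))\|\leq\|F\|\,\|(x_1,\dots,x_n)\|.$$
If $F$ is a bimodule map, then $\|F\|_{cb}=\|F\|$.

(ii) If $\sum_{j=1}^nx_je\xi_j=0$ for all $e\in D_1$, then $\sum_{j=1}^nF(x_j)\xi_j=0$.

(iii) If $F$ is a bimodule map and $X$ is $w^*$-closed, then $F(X)\subseteq X$.
\end{lemma}

\begin{proof}
Factorise $\xi_j=e_j\xi$ and put $x=\sum x_je_j$. Then $\sum F(x_j)\xi_j=F(x)\xi$ and $\|x\|\leq\|(x_1,\dots,x_n)\|$, which gives the inequality in (i). Under the hypothesis of (ii), $x$ vanishes on $D_1\xi$ and on its orthogonal complement, so $x=0$. If $F$ is a bimodule map and we also factorise $\eta_i=d_i\eta$, then
$$\sum_{i,j}\ip{F(x_{ij})\xi_j}{\eta_i}=\Big\langle F\Big(\sum_{i,j}d_i^*x_{ij}e_j\Big)\xi,\eta\Big\rangle,$$
and so $\|F\|_{cb}=\|F\|$.

For (iii), let $\omega(\cdot)=\sum_j\ip{\cdot\,\xi_j}{\eta_j}$ be a normal functional annihilating $X$, with factorisations $\xi_j=e_j\xi$ and $\eta_j=d_j\eta$. Let $x\in X$. Since $\omega(dxe)=0$ for all $d\in D_2$ and $e\in D_1$, we have $\sum_jd_j^*xe_j=0$. Put $a_n=(\sum_{j>n}|d_j|^2)^{1/2}$ and $b_n=(\sum_{j>n}|e_j|^2)^{1/2}$. Then
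$$\sum_{j\leq n}d_j^*xe_j=-\sum_{j>n}d_j^*xe_j=a_ny_nb_n$$
for some $y_n\in X$ with $\|y_n\|\leq\|x\|$. Hence
$$\omega(F(x))=\lim_n\ip{a_nF(y_n)b_n\xi}{\eta}=0.$$
It follows that $F(x)\in X$.
\end{proof}

\begin{definition}
Let $X$ be a space of operators and $0<\eps<1$. A pair $(z,\xi)$ is \textbf{$\eps$-norming} for $X$ if $z\in Ball(X)$, $\|\xi\|=1$ and $\|z\xi\|^2\geq1-\eps^2$.
\end{definition}

\begin{lemma}\label{norming}
Let $X$ be a bimodule and $\eta$ a unit vector in the range of its left support. Then there are $\eps_n$-norming pairs $(z_n,\xi_n)$ for $X$ such that $\eps_n\to0$ and $z_n\xi_n\to\eta$.
\end{lemma}

\begin{proof}
Let $c=\sup\{\|z^*\eta\|^2:z\in Ball(X)\}$. It suffices to show that $c=1$, since we can then choose $z_n$ with $\|z_n^*\eta\|\to1$ and put $\xi_n=z_n^*\eta/\|z_n^*\eta\|$. Suppose that $c<c'<1$.

Let $\omega$ be the vector state of $\eta$ and $\cl K$ the cone of finite sums $\sum x_jx_j^*$ with $x_j\in X$. Apply Lemma \ref{module}(i) to left multiplication by the projection onto $\bb C\eta$. This gives $\omega(k)\leq c\|k\|$ for $k\in\cl K$. The Hahn--Banach sandwich theorem, applied to the sublinear functional $a\mapsto c\|a_+\|$ on the selfadjoint operators, yields a positive functional $\nu$ on $B(H_2)$ with $\nu(I)\leq c$ and $\omega\leq\nu$ on $\cl K$.

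Let $s\in D_2$ be the projection onto $\overline{D_2\eta}$. Choose a maximal orthogonal family $(p_i)$ of projections in $sD_2$ satisfying $\nu(p_i)>c'\omega(p_i)$. Then $\sum\omega(p_i)\leq c/c'<1$, so $p=s-\sum p_i$ is non-zero. By maximality $\nu\leq c'\omega$ on the projections, and hence on the positive elements, of $pD_2$. For $x\in Ball(X)$ and $d\in pD_2$ we obtain
$$\|x^*d\eta\|^2=\omega(d^*xx^*d)\leq\nu(d^*xx^*d)\leq\nu(d^*d)\leq c'\|d\eta\|^2.$$
Thus $\|px\|\leq\sqrt{c'}\|x\|$ for all $x\in X$. Replacing $x$ by $px$ we find that $pX=0$. This is impossible, because $p$ lies under the left support of $X$.
\end{proof}

In particular, if $X$ is non-degenerate and $aX\subseteq X$, then $\|L_a\|=\|a\|$.

\begin{lemma}\label{orth}
Let $X'$ and $X''$ be bimodules.

(i) If $\|x'+x''\|\leq1$ for all $x'\in Ball(X')$ and $x''\in Ball(X'')$, then $X'$ and $X''$ have orthogonal left supports and orthogonal right supports.

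(ii) If the row $(x',x'')$ is a contraction for all such $x'$ and $x''$, then the left supports are orthogonal.
\end{lemma}

\begin{proof}
The left supports commute. If they are not orthogonal, their ranges contain a common unit vector $\eta$. By Lemma \ref{norming} there are contractions $x'\in X'$ and $x''\in X''$ with $\|{x'}^*\eta\|^2+\|{x''}^*\eta\|^2>1$. Then $\|(x',x'')\|>1$, and $\|x'\pm x''\|>1$ for one choice of sign. For the right supports we pass to adjoints.
\end{proof}

Let $X\neq0$ be a norm closed space of operators. For a bounded linear map $T:X\to X$ we put
$$n(T)=\inf_{\eps}\ \sup\{|\ip{T(z)\xi}{z\xi}|:(z,\xi)\text{ is $\eps$-norming for }X\}.$$
Then
\begin{equation}\label{radius}
\|T\|\leq3\,n(T).
\end{equation}
Indeed, for small $t>0$ choose $z\in Ball(X)$ and a unit vector $\xi$ with $\|(z+tT(z))\xi\|\geq\|I+tT\|-t^2$. Then $\|z\xi\|\to1$ as $t\to0$, and
$$(\|I+tT\|-t^2)^2\leq1+2t\,|\ip{T(z)\xi}{z\xi}|+t^2\|T\|^2.$$
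Hence $\lim_{t\downarrow0}(\|I+tT\|-1)/t\leq n(T)$. This limit is the largest real part of a point in the numerical range of $T$. Replacing $T$ by its unimodular multiples, we see that the numerical radius of $T$ is at most $n(T)$. Now (\ref{radius}) follows from the Bohnenblust--Karlin theorem, by which the norm is at most $\exp(1)$ times the numerical radius \cite[\S2 and \S4]{bd}.

The next lemma is the main tool of the paper.

\begin{lemma}\label{four}
Let $X\neq0$ be a $w^*$-closed bimodule, $y\in Ball(X)$, $\xi\in Ball(H_1)$, $\eta\in Ball(H_2)$ and $0<\eps<1$. Then there are $\eps$-norming pairs $(z_k,\xi_k)$ for $X$, unit vectors $\eta_k\in H_2$ and scalars $\lambda_k$ with $|\lambda_k|\leq4$, where $k=1,\dots,4$, such that
\begin{equation}\label{dec}
\ip{dye\xi}{\eta}=\sum_{k=1}^4\lambda_k\ip{dz_ke\xi_k}{\eta_k},\qquad d\in D_2,\ e\in D_1.
\end{equation}
\end{lemma}

\begin{proof}
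Let $W$ be the quotient of the Banach space projective tensor product of $X$, $H_1$ and $\overline{H_2}$ by the closed span of the tensors
$$dxe\otimes\zeta\otimes\overline{\theta}-x\otimes e\zeta\otimes\overline{d^*\theta}.$$
The dual of $W$ is the space of all bounded bimodule maps $F:X\to B(H_1,H_2)$, with the pairing $\ip{F(x)\zeta}{\theta}$. By Lemma \ref{module}(iii) such maps take values in $X$, so (\ref{radius}) applies to them.

Let $\Sigma$ be the set of $\eps$-norming pairs. Define a contraction $\kappa:\ell^1(\Sigma)\to W$ by sending the basis vector at $(x,\zeta)$ to the class of $x\otimes\zeta\otimes\overline{\theta}$, where $\theta=x\zeta/\|x\zeta\|$. Its adjoint satisfies $\|\kappa^*F\|\geq n(F)\geq\|F\|/3$. Hence every element of $Ball(W)$ has a preimage of norm at most $4$. We apply this to the class of $y\otimes\xi\otimes\overline{\eta}$ and evaluate at the bimodule maps $x\mapsto dxe$. This gives
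$$\ip{dye\xi}{\eta}=\sum_{j=1}^\infty\alpha_j\ip{dx_je\zeta_j}{\theta_j},\qquad d\in D_2,\ e\in D_1,$$
where $\sum|\alpha_j|\leq4$, $(x_j,\zeta_j)\in\Sigma$ and $\theta_j=x_j\zeta_j/\|x_j\zeta_j\|$.

Taking positive and negative parts of the real and imaginary parts, write $\alpha_j=\sum_{k=1}^4\lambda_kt_{kj}$, where $|\lambda_k|\leq4$ and each $(t_{kj})_j$ is a probability vector. Fix $k$ and factorise
$$\sqrt{t_{kj}}\,\zeta_j=e_j\xi_k,\qquad\sqrt{t_{kj}}\,\theta_j=d_j\eta_k.$$
Then $\xi_k$ and $\eta_k$ are unit vectors, $z_k=\sum_jd_j^*x_je_j$ belongs to $Ball(X)$, and
$$\ip{dz_ke\xi_k}{\eta_k}=\sum_jt_{kj}\ip{dx_je\zeta_j}{\theta_j}.$$
This proves (\ref{dec}). When $d$ and $e$ are the identity operators, the right hand side is at least $(1-\eps^2)^{1/2}$. So $(z_k,\xi_k)$ is $\eps$-norming.
\end{proof}

We call a bounded right $D_1$-module map $G:X\to B(H_1,H_2)$ \textbf{negligible} if there is a constant $C$ such that $\|G(z)\xi\|\leq C\eps$ for every $\eps$ and every $\eps$-norming pair $(z,\xi)$ for $X$.

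\begin{proposition}\label{cut}
Let $G$ be a negligible map on a $w^*$-closed bimodule $X$, and let $y\in X$. Then there is a net $(r_i)$ in $pr(D_2)$ such that $r_i\to I$ and $G(r_iy)\to0$ in the strong operator topology.
\end{proposition}

\begin{proof}
We may assume that $\|y\|=1$. Given unit vectors $\xi$, $\eta$ and $\delta>0$, we find $r\in pr(D_2)$ such that $\|r^\perp\eta\|\leq\delta$ and $\|G(r'y)\xi\|\leq\delta$ for all projections $r'\leq r$ in $D_2$. Finite products of such projections then provide the net.

Let $N=2/\delta$, choose $\eps$ with $16NC\eps\leq\delta$, and apply Lemma \ref{four}. Let $r$ be the characteristic function of the set where $\eta\neq0$ and $\max_k|\eta_k|\leq N|\eta|$. Then $\|r^\perp\eta\|\leq2/N=\delta$. For $r'\leq r$ put $d_k=r'\overline{\eta_k}/\overline{\eta}$, so that $d_k\in D_2$ and $\|d_k\|\leq N$. Equation (\ref{dec}) says that
$$(ye\xi)\overline{\eta}=\sum_k\lambda_k(z_ke\xi_k)\overline{\eta_k}$$
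almost everywhere. Hence $r'ye\xi=\sum_k\lambda_kd_kz_ke\xi_k$ for all $e\in D_1$, and by Lemma \ref{module}(ii)
$$G(r'y)\xi=\sum_k\lambda_kG(d_kz_k)\xi_k.$$
Each $d_k/N$ is the mean of two unitaries in $D_2$, and $(uz_k,\xi_k)$ is $\eps$-norming for every unitary $u\in D_2$. Therefore $\|G(r'y)\xi\|\leq16NC\eps\leq\delta$.
\end{proof}

As a first consequence we identify the multiplier algebras. For the bimodules linking two similar nests this is \cite[Theorem 3.8]{ept}.

\begin{theorem}\label{mult}
Let $X\subseteq B(H_1,H_2)$ be a non-degenerate $w^*$-closed masa bimodule. Then $a\mapsto L_a$ is a completely isometric isomorphism and a $w^*$-homeomorphism from $\{a\in B(H_2):aX\subseteq X\}$ onto $M_l(X)$. The analogous statement holds for $M_r(X)$.
\end{theorem}

\begin{proof}
The map is an injective, completely contractive homomorphism into $M_l(X)$, and it is $w^*$-continuous by \cite[Theorem 4.7.4]{bm}. We construct a completely contractive inverse.

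Since $X$ is an operator $M_l(X)$-module, there are a Hilbert space $K$, a complete isometry $j:X\to B(K)$ and a complete contraction $\pi:M_l(X)\to B(K)$ with $j(T(x))=\pi(T)j(x)$ \cite[Corollary 16.10]{paul}. The extension and representation theorems for complete contractions \cite[Chapter 8]{paul} give a $*$-representation $\rho$ of $B(K)$ and contractions $V_1$, $V_2$ such that $x=V_2^*\rho(j(x))V_1$ for $x\in X$.

Let $T\in M_l(X)$ and put $a=V_2^*\rho(\pi(T))V_2$. Suppose that $(z,\xi)$ is $\eps$-norming, and let $\theta=\rho(j(z))V_1\xi$. Then $\|\theta\|\leq1$ and $V_2^*\theta=z\xi$, so
$$\|\theta-V_2z\xi\|^2\leq1-\|z\xi\|^2\leq\eps^2.$$
Since $T(z)\xi=V_2^*\rho(\pi(T))\theta$, we get $\|T(z)\xi-az\xi\|\leq\|\pi(T)\|\eps$. Left multipliers are right $D_1$-module maps, so $T-L_a$ is negligible.

Let $y\in X$. By Proposition \ref{cut}, $ay$ is the strong limit of a bounded net $T(r_iy)$, and so $ay\in X$. Thus $T-L_a$ maps $X$ into $X$, and $n(T-L_a)=0$. By (\ref{radius}), $T=L_a$. Finally, the map $T\mapsto a$ is completely contractive by its definition.
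\end{proof}

From now on we identify $A_l(X)$ with the von Neumann algebra
$$\{a\in B(H_2):aX\subseteq X,\ a^*X\subseteq X\}.$$
It contains $D_2$, so its commutant is its centre. A maximal abelian selfadjoint subalgebra $D$ of $A_l(X)$ contains this centre. Hence $D'\subseteq A_l(X)$, and $D$ is a masa of $B(H_2)$. The same remarks apply to $A_r(X)$.

Recall that a bounded operator $T$ on a Banach space is \textbf{hermitian} if $\exp(itT)$ is an isometry for all real $t$. Equivalently, $f(Tx)$ is real whenever $\|f\|=\|x\|=f(x)=1$. The hermitian operators form a real vector space. If $T$ is hermitian on a norm closed space of operators and $(z,\xi)$ is $\eps$-norming, then
\begin{equation}\label{imag}
|\mathrm{Im}\,\ip{T(z)\xi}{z\xi}|\leq2\|T\|\eps.
\end{equation}
To see this, let $g(t)=1-\|(\exp(itT)z)\xi\|^2$. Then $g\geq0$, $g(0)\leq\eps^2$ and $|g''|\leq4\|T\|^2$. By Taylor's formula $g'(0)^2\leq8\|T\|^2\eps^2$, and $g'(0)=2\,\mathrm{Im}\,\ip{T(z)\xi}{z\xi}$.

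\begin{theorem}\label{herm}
Let $X$ be a non-degenerate $w^*$-closed masa bimodule. Every hermitian operator $T$ on $X$ has the form
$$T=L_a+R_b+T_0,$$
where $a\in A_l(X)$ and $b\in A_r(X)$ are selfadjoint and $T_0$ is a hermitian $A_l(X)$--$A_r(X)$-bimodule map.
\end{theorem}

\begin{proof}
Assume that $\|T\|\leq1$. Fix $p\in pr(D_2)$ with $p\neq0,I$, and put
$$S=L_pTL_{p^\perp},\qquad S'=L_{p^\perp}TL_p,\qquad T_p=S+S'.$$
If $U$ is the isometry $L_{p-p^\perp}$, then $T_p=\frac12(T-UTU)$. So $T_p$ is hermitian and $\|T_p\|\leq1$.

\smallskip

\emph{Step 1: $S$ and $S'$ are right $D_1$-module maps.}
Let $q\in pr(D_1)$ and $y\in Ball(p^\perp Xq^\perp)$. Suppose that $c=\|pT(y)q\|$ is non-zero, and put $x=c^{-1}pT(y)q$. Choose a functional $f$ of norm one with $f(x)=1$ and $f=f\circ L_pR_q$. For $|\lambda|\leq1$ we have $\|x+\lambda y\|=1=f(x+\lambda y)$. So $f(Tx)+\lambda c$ is real for all such $\lambda$, which is absurd. Hence $R_qSR_{q^\perp}=0$ for all $q\in pr(D_1)$, and $S$ commutes with every $R_q$. The same argument applies to $S'$.

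\smallskip

\emph{Step 2: construction of a multiplier.}
By Lemma \ref{module}(i), applied to $T_p$ and to $\exp(itT_p)$, the entrywise action of $T_p$ on $M_{1,2}(X)$ is hermitian and contractive. Let $(x,\xi)$ and $(y,\zeta)$ be $\eps$-norming for $pX$ and $p^\perp X$, respectively. For $|\lambda|=1$, the row $(x,y)$ and the vector $(\xi\oplus\lambda\zeta)/\sqrt2$ form an $\eps$-norming pair for $M_{1,2}(X)$. For this pair the inner product in (\ref{imag}) equals
$$\tfrac12\big(\lambda\ip{S(y)\zeta}{x\xi}+\overline{\lambda}\ip{S'(x)\xi}{y\zeta}\big).$$
Since $\lambda$ is arbitrary, we obtain
\begin{equation}\label{sym}
|\ip{S(y)\zeta}{x\xi}-\ip{y\zeta}{S'(x)\xi}|\leq4\eps.
\end{equation}

For each unit vector $\eta\in pH_2$, choose pairs $(x_n,\xi_n)$ for $pX$ as in Lemma \ref{norming}. For each unit vector $\theta\in p^\perp H_2$, choose pairs $(y_k,\zeta_k)$ for $p^\perp X$ in the same way. By (\ref{sym}),
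$$\ip{S(y_k)\zeta_k}{\eta}-\ip{\theta}{S'(x_n)\xi_n}\to0\qquad\text{as }k,n\to\infty.$$
So $S(y_k)\zeta_k$ converges weakly to a vector $w(\theta)\in Ball(pH_2)$, and $S'(x_n)\xi_n$ converges weakly to a vector $w'(\eta)\in p^\perp H_2$. These vectors satisfy $\ip{w(\theta)}{\eta}=\ip{\theta}{w'(\eta)}$. It follows that $w$ extends to a linear contraction $w=pwp^\perp$ on $H_2$, and that $w'(\eta)=w^*\eta$.

Put $(x_n,\xi_n)$ in (\ref{sym}), keep $(y,\zeta)$ fixed, and let $n\to\infty$. As $\eta$ is arbitrary, we get $\|S(y)\zeta-wy\zeta\|\leq4\eps$. Similarly $\|S'(x)\xi-w^*x\xi\|\leq4\eps$. Let $h=w+w^*$ and $G=T_p-L_h$. We have shown that the restrictions of $G$ to $pX$ and to $p^\perp X$ are negligible.

Let $z\in X$. Apply Proposition \ref{cut} to $pz$ and to $p^\perp z$, and combine the resulting projections $r'$ and $r''$ into $r'p+r''p^\perp$. We obtain a net in $pr(D_2)$ with
\begin{equation}\label{net}
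r_i\to I\quad\text{and}\quad G(r_iz)\to0\quad\text{strongly.}
\end{equation}
Thus $hz=\lim T_p(r_iz)\in X$. So $h\in A_l(X)$, and $G$ is a hermitian operator on $X$ with $\|G\|\leq2$.

\smallskip

\emph{Step 3: $G=0$.}
Let $(z,\xi)$ be $\eps$-norming for $X$. By (\ref{net}) there is $r\in pr(D_2)$ with $\|r^\perp z\xi\|\leq\eps$ and $\|G(rz)\xi\|\leq\eps$. For $|\lambda|=1$ put $z_\lambda=(r+\lambda r^\perp)z$. The pair $(z_\lambda,\xi)$ is $\eps$-norming, and
$$\|z_\lambda\xi-z\xi\|\leq2\eps,\qquad\|G(z_\lambda)\xi-\lambda G(z)\xi\|\leq2\eps.$$
Applying (\ref{imag}) to $G$ and $(z_\lambda,\xi)$ gives $|\mathrm{Im}\,\lambda\ip{G(z)\xi}{z\xi}|\leq10\eps$ for all such $\lambda$. Hence $n(G)=0$, and $G=0$ by (\ref{radius}). In particular,
$$[T,L_p]=S'-S=L_{w^*-w},\qquad w=ph\in A_l(X).$$

\smallskip

\emph{Step 4: conclusion.}
Every projection of $A_l(X)$ lies in a masa of $B(H_2)$ contained in $A_l(X)$, so Steps 1--3 apply to it. These projections span a norm dense subspace of $A_l(X)$, and $c\mapsto L_c$ is isometric. Hence there is a derivation $\delta$ of $A_l(X)$ with $[T,L_c]=L_{\delta(c)}$, and $\delta(p)$ is skew-adjoint for every projection $p$.

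Derivations of von Neumann algebras are inner \cite{sakai}, so $\delta(c)=[a,c]$ for some $a\in A_l(X)$. Skew-adjointness of $[a,p]$ means that the imaginary part of $a$ commutes with $p$. So we may take $a$ selfadjoint. Thus $T-L_a$ is a left $A_l(X)$-module map.

The same argument applies to the hermitian operator $x^*\mapsto T(x)^*$ on the adjoint bimodule. It gives a selfadjoint $b\in A_r(X)$ such that $T-R_b$ is a right $A_r(X)$-module map. We put $T_0=T-L_a-R_b$.
\end{proof}

One more lemma is needed before we can compare two masa bimodules.

\begin{lemma}\label{commute}
Let $\cl F$ be a commuting family of hermitian operators on a non-degenerate $w^*$-closed masa bimodule $X$. Then there is a pair of masas over which $X$ is a bimodule and every $T\in\cl F$ is a bimodule map.
\end{lemma}

\begin{proof}
For $T\in\cl F$ let $a_T$ be as in Theorem \ref{herm}, so that $[T,L_c]=L_{[a_T,c]}$ for $c\in A_l(X)$. If $T,T'\in\cl F$, then the derivations $[a_T,\cdot\,]$ and $[a_{T'},\cdot\,]$ commute, so $[a_T,a_{T'}]$ is central in $A_l(X)$. A commutator $[a,a']$ which commutes with $a$ is quasinilpotent, by the Kleinecke--Shirokov theorem. Since $[a_T,a_{T'}]$ is also skew-adjoint, it is zero. We take a maximal abelian selfadjoint subalgebra of $A_l(X)$ containing all the $a_T$, and we argue in the same way on the right.
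\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a bimodule over masas $E_2$ and $E_1$, and put
$$\cl L'=\{\phi^{-1}L_p\phi:p\in pr(E_2)\},\qquad\cl R'=\{\phi^{-1}R_q\phi:q\in pr(E_1)\}.$$
These are commuting hermitian operators on $X$. By Lemma \ref{commute} we can choose the masas $D_2$ and $D_1$ of $X$ so that $\cl L'$ and $\cl R'$ commute with
$$\cl L=\{L_p:p\in pr(D_2)\},\qquad\cl R=\{R_q:q\in pr(D_1)\}.$$
The four families generate a Boolean algebra $\cl B$ of idempotents on $X$. We identify the elements of $\cl B$ with the clopen subsets of its Stone space $\Gamma$. For $P\in\cl B$, the space $PX$ is a $D_2$--$D_1$-bimodule and $\phi(PX)$ is an $E_2$--$E_1$-bimodule.

\smallskip

\emph{Step 1: adjacency.}
Let $\cl A$ be one of $\cl L,\cl R,\cl L',\cl R'$. Every $P\in\cl B$ is contained in a smallest element $\cl A[P]$ of $\cl A$, which is given by the appropriate support of $PX$ or $\phi(PX)$. Call two points of $\Gamma$ \textbf{$\cl A$-related} if no element of $\cl A$ separates them. This is an equivalence relation with closed classes. By compactness, a class which misses $P$ lies in an element of $\cl A$ which misses $P$. So $\cl A[P]$ is the union of the $\cl A$-classes meeting $P$.

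Let $Q$ be the complement of $\cl L[P]\cup\cl R[P]$. Then $\|x+y\|=\max\{\|x\|,\|y\|\}$ for $x\in PX$ and $y\in QX$. Lemma \ref{orth}(i), applied to $\phi(PX)$ and $\phi(QX)$, shows that $Q$ misses $\cl L'[P]$ and $\cl R'[P]$. By symmetry,
\begin{equation}\label{adj}
\cl L[P]\cup\cl R[P]=\cl L'[P]\cup\cl R'[P],\qquad P\in\cl B.
\end{equation}
Fix $\gamma\in\Gamma$. The union of its $\cl L$- and $\cl R$-classes is closed, and so is the union of its $\cl L'$- and $\cl R'$-classes. By (\ref{adj}) these two sets meet the same clopen sets, so they are equal. We call their points \textbf{adjacent} to $\gamma$. The words ``clique'' and ``component'' will refer to this graph structure on $\Gamma$.

We use the following elementary fact.

\smallskip
\noindent$(*)$ \emph{If a set carries two equivalence relations, and any two of its points are related by at least one of them, then one of the relations has a single class.}
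\smallskip

Indeed, suppose that two points are not related by the first relation. Then they are related by the second. Any other point fails to be related to one of them by the first relation, so it is related to both by the second.

\smallskip

\emph{Step 2: straight and crossed pairs.}
Call a pair of points \textbf{straight} if the families by which it is related are exactly $\cl L$ and $\cl L'$, or exactly $\cl R$ and $\cl R'$. Call it \textbf{crossed} if they are exactly $\cl L$ and $\cl R'$, or exactly $\cl R$ and $\cl L'$. We claim that no component contains pairs of both kinds.

Consider a component containing a straight or a crossed pair. By $(*)$, each of its maximal cliques is an $\cl L$-class or an $\cl R$-class. It cannot be both, since it would then be the whole component, and all pairs in the component would be both $\cl L$- and $\cl R$-related. So each maximal clique has a unique type in $\{\cl L,\cl R\}$. In the same way it has a unique type in $\{\cl L',\cl R'\}$. Say that the types agree if they are $(\cl L,\cl L')$ or $(\cl R,\cl R')$.

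Distinct classes of one relation are disjoint. So two distinct maximal cliques which meet differ in both types. By connectedness, the types either agree for all maximal cliques in the component or agree for none. They agree for a maximal clique containing a straight pair, and they do not agree for one containing a crossed pair. This proves the claim.

Let $\cl S$ (resp. $\cl C$) be the set of $P\in\cl B$ such that every component meeting $P$ contains a straight (resp. crossed) pair. Both sets are closed under the operations $\cl L[\,\cdot\,]$ and $\cl R[\,\cdot\,]$. By the claim, members of $\cl S$ are disjoint from members of $\cl C$.

\smallskip

\emph{Step 3: if $P\in\cl L'\setminus\cl L$, then $\cl L[P]$ contains a non-empty member of $\cl C$.}
The set $W=\cl L[P]\cap\cl L[P^c]$ is a non-empty element of $\cl L$. We first show that
$$V=W\cap\cl L[Q]\cap\cl L[Q^c]$$
is non-empty for some $Q\in\cl R$. Suppose not. Then $W\cap Q=W\cap\cl L[Q]$ for all $Q\in\cl R$. So for every $q\in pr(D_1)$ there is $p\in pr(D_2)$ with $xq=px$ for all $x\in WX$.

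The bimodules $X'=(W\cap P)X$ and $X''=(W\cap P^c)X$ have the same non-zero left support. Choose $y'\in X'$, $y''\in X''$ and vectors $\xi'$, $\xi''$ such that the functions $y'\xi'$ and $y''\xi''$ are not disjointly supported. Then $d'y'\xi'=d''y''\xi''\neq0$ for suitable $d',d''\in D_2$. Factorise $\xi'=e'\xi$ and $\xi''=e''\xi$, and put $x'=d'y'e'$ and $x''=d''y''e''$. Both operators vanish on $(D_1\xi)^\perp$. With $q$ and $p$ as above,
$$x'q\xi=px'\xi=px''\xi=x''q\xi.$$
Hence $x'=x''\neq0$, which contradicts $X'\cap X''=0$.

Now fix $Q\in\cl R$ for which $V$ is non-empty. Every $\cl L$-class in $V$ meets each of $P$, $P^c$, $Q$ and $Q^c$. By $(*)$ it contains two points which are separated both by $P$ and by $Q$. These points are $\cl L$-related, hence adjacent, and they are neither $\cl L'$-related nor $\cl R$-related. So they form a crossed pair. Thus $V\in\cl C$, as required.

The same argument works with left and right interchanged, and with $X$ and $Y$ interchanged. Replacing $Y$ by $Y^t$ interchanges $\cl L'$ with $\cl R'$, and $\cl S$ with $\cl C$. We therefore have the following statement, for $P\in\cl A_1\setminus\cl A_2$:

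\smallskip
\noindent$(**)$ \emph{If $\{\cl A_1,\cl A_2\}$ is $\{\cl L,\cl L'\}$ or $\{\cl R,\cl R'\}$, then $\cl A_2[P]$ contains a non-empty member of $\cl C$. If it is $\{\cl L,\cl R'\}$ or $\{\cl R,\cl L'\}$, then $\cl A_2[P]$ contains a non-empty member of $\cl S$.}

\smallskip

\emph{Step 4: the decomposition.}
Let $p_1$ and $q_1$ be the suprema of the left and of the right supports of the spaces $PX$, $P\in\cl C$. Since $\cl L[P]\in\cl C$ for $P\in\cl C$, we have $p_1Xq_1^\perp=0$. Similarly $p_1^\perp Xq_1=0$. Hence $L_{p_1}=R_{q_1}$, and we denote this idempotent by $Z$. By (\ref{adj}), $Z$ also belongs to $\cl L'$ and to $\cl R'$. So
$$X_0=Z^cX,\qquad X_1=ZX,\qquad Y_i=\phi(X_i)$$
give decompositions of $X$ and $Y$ into direct summands.

Every member of $\cl C$ is contained in $Z$. If $Q\in\cl S$, then $\cl L[Q]$ misses $\cl L[P]$ for all $P\in\cl C$. So the left support of $QX$ is orthogonal to $p_1$, and $Q\subseteq Z^c$. Since $Z$ lies in all four families, $(**)$ gives
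$$Z^c\cl L=Z^c\cl L',\quad Z^c\cl R=Z^c\cl R',\quad Z\cl L=Z\cl R',\quad Z\cl R=Z\cl L'.$$
We replace $Y$ by $Y_0\oplus Y_1^t$, with the corresponding masas, and we replace $\phi$ by the isometry $x_0\oplus x_1\mapsto\phi(x_0)\oplus\phi(x_1)^t$. After this change,
\begin{equation}\label{equal}
\cl L=\cl L'\quad\text{and}\quad\cl R=\cl R'.
\end{equation}

If the original map $\phi$ is $2$-isometric, then (\ref{equal}) holds without any change. Indeed, let $p\in pr(D_2)$. The row $(x,y)$ is a contraction for $x\in Ball(pX)$ and $y\in Ball(p^\perp X)$. By Lemma \ref{orth}(ii), $\phi(pX)$ and $\phi(p^\perp X)$ have orthogonal left supports, so $L_p\in\cl L'$. The other three inclusions follow by symmetry. In this case we take $X_0=X$ and $Y_0=Y$.

\smallskip

\emph{Step 5: unitary equivalence.}
By (\ref{equal}), conjugation by $\phi$ induces $*$-isomorphisms $D_2\to E_2$ and $D_1\to E_1$. A $*$-isomorphism between masas is spatial \cite[Theorem 9.3.1]{kr}. So these two maps are implemented by unitaries $u$ and $v$, respectively. Then $m(x)=u^*\phi(x)v$ is an isometric $D_2$--$D_1$-bimodule map of $X$ onto the $w^*$-closed bimodule $u^*Yv$. Lemma \ref{module}, applied to $m$ and to $m^{-1}$, shows that $m$ is a complete isometry and that $u^*Yv=X$.
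\end{proof}

If $X$ is a non-degenerate $w^*$-closed masa bimodule, then so is $M_J(X)$, with the masas $\ell^\infty_J\overline{\otimes}D_i$. The next corollary extends \cite[Theorem 3.2]{ele} and \cite[Proposition 3.5]{ept} to all such spaces.

\begin{corollary}\label{stable}
For non-degenerate $w^*$-closed masa bimodules $X$ and $Y$, the following conditions are equivalent:

(i) $X$ and $Y$ are TRO-equivalent;

(ii) $X$ and $Y$ are $\Delta$-equivalent;

(iii) $X$ and $Y$ are stably isomorphic;

(iv) for some cardinal $J$ there is a linear $2$-isometry of $M_J(X)$ onto $M_J(Y)$;

(v) for some cardinal $J$ the spaces $M_J(X)$ and $M_J(Y)$ are unitarily equivalent.
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. Theorem \ref{known} gives (ii)$\Rightarrow$(iii), and Theorem \ref{main} gives (iv)$\Rightarrow$(v). The TRO's of scalar columns of length $J$ make $X$ TRO-equivalent to $M_J(X)$, and $Y$ TRO-equivalent to $M_J(Y)$. A unitary equivalence is also a TRO-equivalence. So (v)$\Rightarrow$(i) follows from transitivity.
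\end{proof}

\begin{corollary}\label{stableiso}
Let $X$ and $Y$ be as in Corollary \ref{stable}. The Banach spaces $M_J(X)$ and $M_J(Y)$ are linearly isometric for some $J$ if and only if there is a decomposition $Y=Y_0\oplus Y_1$ such that $X$ is TRO-equivalent to $Y_0\oplus Y_1^t$.
\end{corollary}

\begin{proof}
The projections defining a direct summand of $M_J(Y)$ commute with the scalar matrices. So every decomposition of $M_J(Y)$ has the form $M_J(Y_0)\oplus M_J(Y_1)$, where $Y=Y_0\oplus Y_1$. Moreover, $M_J(Y_0)\oplus M_J(Y_1)^t$ is unitarily equivalent to $M_J(Y_0\oplus Y_1^t)$. Both implications now follow from Theorem \ref{main} and Corollary \ref{stable}.
\end{proof}

\section{Applications and examples}\label{s3}

We now show that several spatial properties of a masa bimodule can be read from its norm, and we classify a family of bimodules coming from ergodic theory. We also show that the map $m$ in Theorem \ref{main} cannot be omitted, and that a masa bimodule need not generate its ternary envelope.

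Recall that the \textbf{reflexive hull} of $X\subseteq B(H_1,H_2)$ consists of the operators $y$ with $y\xi\in\overline{X\xi}$ for all $\xi\in H_1$. The space $X$ is \textbf{reflexive} if it equals its reflexive hull. Suppose that $X$ is a separably acting reflexive masa bimodule. Among the $w^*$-closed bimodules over the same masas whose reflexive hull is $X$ there is a smallest one, $X_{min}$ \cite{arv}, \cite{st}. One calls $X$ \textbf{synthetic} if $X=X_{min}$.

\begin{corollary}\label{invariants}
Let $X$ and $Y$ be non-degenerate $w^*$-closed masa bimodules such that $M_J(X)$ and $M_J(Y)$ are linearly isometric for some $J\geq1$.

(i) $X$ is reflexive if and only if $Y$ is reflexive.

(ii) $X$ contains a non-zero compact operator if and only if $Y$ does.

In particular, a separably acting reflexive masa bimodule $X$ is synthetic if and only if it is linearly isometric to $X_{min}$.
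\end{corollary}

\begin{proof}
Each of the two properties holds for $M_J(X)$ exactly when it holds for $X$. Each is preserved by unitary equivalence and by transposing a direct summand. So (i) and (ii) follow from Theorem \ref{main}. For the last statement, note that $X$ and $X_{min}$ have the same supports, so we may assume both are non-degenerate. If they are isometric, then $X_{min}$ is reflexive by (i), and hence it equals $X$.
\end{proof}

Thus, if $A$ is a non-synthetic CSL algebra, then $A_{min}$ is not isometric to any reflexive masa bimodule, even after stabilisation. This strengthens \cite[Example 3.6]{ept}.

\begin{corollary}
Let $X$ and $Y$ be non-degenerate norm closed masa bimodules consisting of compact operators. Then $X$ and $Y$ are linearly isometric if and only if $X$ is unitarily equivalent to $Y_0\oplus Y_1^t$ for some decomposition $Y=Y_0\oplus Y_1$.
\end{corollary}

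\begin{proof}
The bidual of $X$ is its $w^*$-closure, and the compact operators in this closure are exactly the elements of $X$. The same holds for $Y$. Given an isometry, we apply Theorem \ref{main} to its second adjoint and intersect with the compact operators. The converse is clear.
\end{proof}

\begin{example}\label{ergodic}
Let $\tau$ be an invertible, ergodic, measure preserving transformation of $[0,1]$. Let $U_\tau$ be the associated unitary on $L^2[0,1]$ and let $D=L^\infty[0,1]$. The space
$$X_\tau=D+DU_\tau$$
is a $w^*$-closed masa bimodule, and it is neither an algebra nor a TRO. We claim that $X_\tau$ and $X_\sigma$ are linearly isometric if and only if $\tau$ is conjugate to $\sigma$ or to $\sigma^{-1}$.

The condition is sufficient because $X_{\tau^{-1}}=U_\tau^*X_\tau$. For the converse, note that $X_\sigma$ has no non-trivial direct summand, by ergodicity. Also, $X_\sigma^t$ is unitarily equivalent to $X_{\sigma^{-1}}$, and hence to $X_\sigma$. So Theorem \ref{main} gives $X_\sigma=uX_\tau v^*$ for some unitaries $u$ and $v$. Since $I\in X_\tau$ and $X_\tau\cap X_\tau^*=D$, we have $A_l(X_\tau)=A_r(X_\tau)=D$, and likewise for $\sigma$. Therefore $u$ and $v$ normalise $D$.

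A unitary in $X_\sigma$ which normalises $D$ induces a transformation equal to the identity on some set and to $\sigma$ on its complement. That set is $\sigma$-invariant, so the unitary lies in $D$ or in $DU_\sigma$. Hence one of $uv^*$ and $uU_\tau v^*$ lies in $D$ and the other lies in $DU_\sigma$. It follows that $vU_\tau v^*\in DU_\sigma^{\pm1}$, which proves the claim.
\end{example}

\begin{example}
Although completely isometric masa bimodules are unitarily equivalent, a given complete isometry need not be spatial. We use the familiar gauge automorphisms. In Example \ref{ergodic}, let $\tau$ be an irrational rotation, and let $\lambda$ be a unimodular number which is not an eigenvalue of $U_\tau$. Put
$$m(d+eU_\tau)=d+\lambda eU_\tau,\qquad d,e\in D.$$
The eigenvalues of $U_\tau$ are dense in the circle. So $m$ is a pointwise norm limit of conjugations by unimodular eigenfunctions, and it is a complete isometry of $X_\tau$ onto itself. Suppose that $m(x)=uxv^*$ for unitaries $u$ and $v$. Then $u=v\in D$ and $uU_\tau u^*=\lambda U_\tau$. This makes $\lambda$ an eigenvalue of $U_\tau$, a contradiction.
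\end{example}

\begin{example}
Theorem \ref{mult} might suggest that the norm closed TRO generated by $X$ is always its ternary envelope. This is false. Let $H_1=L^2(\{-1,1\}^{\bb N})$, with the uniform product measure and coordinate functions $r_n$. Let $K_n$ be the subspace of functions which do not depend on the first $n$ coordinates, and let $P_n:H_1\to K_n$ be the projection. Put $H_2=\bigoplus_{n\geq1}K_n$. Let $X$ consist of the bounded columns $x=(x_n)$, with $x_n\in B(H_1,K_n)$, such that $x_nf=fx_n$ for all bounded $f\in K_n$. This is a non-degenerate $w^*$-closed masa bimodule.

The column $y=(P_nr_n)$ belongs to $X$, and $I-y^*y$ is the projection onto the constants. So the TRO generated by $X$ contains non-zero compact operators, of the form $x-xy^*y$. On the other hand, for $x\in X$ and $\xi\in H_1$ we have
$$\|xr_j\xi\|^2\geq\sum_{n<j}\|x_n\xi\|^2\to\|x\xi\|^2\qquad\text{as }j\to\infty,$$
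while $r_j\xi\to0$ weakly. The same holds for matrices over $X$. Thus the quotient map by the compact operators is completely isometric on $X$, but it is not injective on the TRO generated by $X$.
\end{example}

\begin{remark}
Complete isometry cannot be replaced by almost complete isometry in these results. There are similar nests whose algebras are not TRO-equivalent \cite[Example 3.7]{ele}. By Davidson's Similarity Theorem \cite[Theorem 13.20]{dav}, for every $\eps>0$ these algebras are conjugate by an invertible operator $s$ with $\|s\|\|s^{-1}\|<1+\eps$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{as} J. Arazy and B. Solel, \emph{Isometries of non-self-adjoint operator algebras}, J. Funct. Anal. 90 (1990), 284--305.

\bibitem{arv} W. Arveson, \emph{Operator algebras and invariant subspaces}, Ann. of Math. (2) 100 (1974), 433--532.

\bibitem{bk} D. P. Blecher and J. E. Kraus, \emph{On a generalization of $W^*$-modules}, arXiv:0910.5404.

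\bibitem{bm} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{bd} F. F. Bonsall and J. Duncan, \emph{Numerical ranges of operators on normed spaces and of elements of normed algebras}, Cambridge University Press, 1971.

\bibitem{dav} K. R. Davidson, \emph{Nest algebras}, Longman Scientific \& Technical, 1988.

\bibitem{ele} G. K. Eleftherakis, \emph{Morita type equivalences and reflexive algebras}, J. Operator Theory 64 (2010), 3--17; arXiv:0709.0600.

\bibitem{ep} G. K. Eleftherakis and V. I. Paulsen, \emph{Stably isomorphic dual operator algebras}, Math. Ann. 341 (2008), 99--112.

\bibitem{ept} G. K. Eleftherakis, V. I. Paulsen and I. G. Todorov, \emph{Stable isomorphism of dual operator spaces}, J. Funct. Anal. 258 (2010), 260--278. Statement numbers refer to arXiv:0812.2639.

\bibitem{kad} R. V. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. (2) 54 (1951), 325--338.

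\bibitem{kr} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol. II}, Academic Press, 1986.

\bibitem{lum} G. Lumer, \emph{On the isometries of reflexive Orlicz spaces}, Ann. Inst. Fourier (Grenoble) 13 (1963), 99--109.

\bibitem{mt} R. L. Moore and T. T. Trent, \emph{Isometries of nest algebras}, J. Funct. Anal. 86 (1989), 180--209.

\bibitem{moore} R. T. Moore, \emph{Hermitian functionals on $B$-algebras and duality characterizations of $C^*$-algebras}, Trans. Amer. Math. Soc. 162 (1971), 253--265.

\bibitem{paul} V. I. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{sakai} S. Sakai, \emph{Derivations of $W^*$-algebras}, Ann. of Math. (2) 83 (1966), 273--279.

\bibitem{st} V. Shulman and L. Turowska, \emph{Operator synthesis I. Synthetic sets, bilattices and tensor algebras}, J. Funct. Anal. 209 (2004), 293--331.

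\bibitem{sin} A. M. Sinclair, \emph{The states of a Banach algebra generate the dual}, Proc. Edinburgh Math. Soc. (2) 17 (1971), 341--344.

\bibitem{smith} R. R. Smith, \emph{Completely bounded module maps and the Haagerup tensor product}, J. Funct. Anal. 102 (1991), 156--175.

\bibitem{sol1} B. Solel, \emph{Isometries of CSL algebras}, Trans. Amer. Math. Soc. 332 (1992), 595--606.

\bibitem{sol2} B. Solel, \emph{Isometries of Hilbert $C^*$-modules}, Trans. Amer. Math. Soc. 353 (2001), 4637--4660.

\bibitem{wh} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. 54 (1932), 150--168.

\end{thebibliography}

\end{document}
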